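\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newcommand{\fs}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title[Non-normal Abelian Essential Subgroups]{Exotic Fusion Systems with a Non-normal Abelian Essential Subgroup}
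\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we classify the saturated fusion systems $\fs$ with $O_p(\fs)=1$ which have a non-normal abelian essential subgroup of index greater than $p$ in its normalizer. The maximal subgroups of Sylow subgroups of the Thompson group and the Monster on which van Beek found exotic systems belong to infinite families. Exactly three $p$-groups lie outside the families: the two Sylow subgroups themselves, and a second group of order $5^9$, which supports a new simple exotic system.
\end{abstract}
\maketitle

\section{Introduction}

The conjugation maps between the subgroups of a Sylow $p$-subgroup of a finite group form a saturated fusion system. A saturated fusion system which comes from no finite group is \emph{exotic}, and at odd primes many exotic systems have been found close to the sporadic groups. Van Beek \cite[Theorems B--E]{vB} classified the systems with $O_p(\fs)=1$ on a Sylow $3$-subgroup $S$ of the Thompson group $\mathrm F_3$, on a Sylow $5$-subgroup $S$ of the Monster $\mathrm M$, and on the subgroups $C_S(Z_2(S))$. Gautam \cite{Ga1,Ga2} has since treated the remaining Sylow subgroups of sporadic groups at odd primes, and they support no further exotic systems with $O_p(\fs)=1$.

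Apart from the two systems called $\mathcal H$, every exotic system in \cite{vB} has a non-normal abelian essential subgroup of index $p^2$ in its normalizer. So do the systems of $\mathrm F_3$ and $\mathrm M$. Van Beek suggested that these examples belong to a much larger class. We keep only the essential subgroup, drop all hypotheses on the $p$-group, and determine every system that occurs.

The groups $S_k(q)$ and $S_\Lambda(q)$ below are the polynomial $p$-groups of \cite{Poly}. The groups $\bE_n$ and $\bW$ are given by explicit commutator relations in Section~\ref{Std}. The system $\fs(S,\Sigma)$ is generated by $\Inn(S)$, a $p'$-group $\Sigma$ of automorphisms of $S$, and $\SL_2(q)$ acting on one abelian subgroup. It is constructed in Section~\ref{Con}, together with $\fs^*(S,\Sigma)$ and $\D^\dagger$.

\begin{ThmA}
Let $p$ be odd and let $\fs$ be a saturated fusion system on a $p$-group $S$ with $O_p(\fs)=1$. Suppose that $P$ is an abelian essential subgroup which is not normal in $S$, and that $q:=|N_S(P):P|>p$. Then, up to isomorphism, one of the following holds:
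\begin{enumerate}
\item $S=S_k(q)$ with $2\le k\le p-1$ or $S=S_\Lambda(q)$, and $\fs$ is a polynomial or Henke--Shpectorov system as listed in \cite{Poly};
\item $S=\bE_n(q;\theta)$ with $(p+1)/2\le n\le p-2$, and either $\fs=\fs(S,\Sigma)$, or $q=25$ and $\fs=\fs^*(S,\Sigma)$;
\item $S=\bW(q;\lambda,\mu,\nu;C)$ with $C\ne0$ or $\nu\neq0$, and $\fs=\fs(S,\Sigma)$;
\item $q=9$ and $\fs$ is the $3$-fusion system of $\mathrm F_3$ or van Beek's subsystem $\D$;
\item $q=25$ and $\fs$ is the $5$-fusion system of $\mathrm M$ or one of van Beek's subsystems $\D$ and $O^{5'}(\D)$; or
\item $q=25$ and $\fs=\D^\dagger$.
\end{enumerate}
Every system in \textup{(ii)--(vi)} satisfies the hypotheses.
\end{ThmA}

The closest earlier work is that of Grazian, Parker, Semeraro and van Beek \cite{Poly}. Building on Clelland and Parker \cite{CP}, they classify the systems on the groups in (i). Theorem A is complementary to the classification of reduced systems with a weakly closed abelian essential subgroup announced in \cite{Poly,Jordan}.

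The systems of \cite[Theorem E]{vB} are the case $q=25$, $\theta=1$ of (ii). The groups in (ii) are Frobenius-twisted analogues of those of Parker and Stroth \cite{PS}. The systems of \cite[Theorem D]{vB} lie on $\bW(9;\zeta,\zeta,-1)$, where $\zeta^2=-1$. Our second result extends that theorem to all odd primes and all $q>p$.

\begin{ThmB}
Let $q=p^m>p$ be odd, let $\lambda,\mu,\nu\in\GF(q)$ with $(\lambda,\mu)\ne(0,0)$, and let $S=\bW(q;\lambda,\mu,\nu)$. Up to isomorphism, the saturated fusion systems on $S$ in which $S$ is not normal are the systems $\fs(S,\Sigma)$. Each is exotic, and exactly one is simple. For fixed $q$, at least $q(q+1)/m$ pairwise non-isomorphic simple systems arise in this way.
\end{ThmB}

Outcome (vi) is a near copy of van Beek's subsystem $O^{5'}(\D)$ of the Monster. A binary cubic form over $\GF(5)$ governs the commutators in both $5$-groups, and in the new group this form is irreducible.

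\begin{ThmC}
The system $\D^\dagger$ is simple and exotic. It is supported on a group $S^\dagger$ of order $5^9$ which is not isomorphic to a Sylow $5$-subgroup of $\mathrm M$.
\end{ThmC}

The main step towards Theorem A is to determine $S$, and for this we need no assumption on $O_p(\fs)$. The last sentence of the next theorem confirms, for abelian essential subgroups, a rigidity anticipated in \cite[Section 5]{vB}.

\begin{ThmD}
Assume the hypotheses of Theorem A other than $O_p(\fs)=1$. Then either $S$ is one of the standard groups of Section~\ref{Std}, which have class at most $p$, or $S\cong S_0\times C_1$, where $C_1$ is abelian and $S_0$ is $S^\dagger$, a Sylow $3$-subgroup of $\mathrm F_3$ or a Sylow $5$-subgroup of $\mathrm M$. The second case holds if and only if some $\fs$-conjugate of $P$ is properly contained in an essential subgroup.
\end{ThmD}

We do not treat $p=2$ or $q=p$. The latter case includes the abelian pearls of \cite{Gr,GP}, where the class of $S$ is unbounded. From \cite{Gr} we take the idea of lifting a torus along the normalizer tower of $P$. We make no computer calculations, although some of the results we cite depend on them. The classification of the finite simple groups enters through Lemma~\ref{SE}, the proofs of exoticity, and the results quoted from \cite{Poly,vB}.

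Maps act on the right, and our conventions for fusion systems are those of \cite{AKO}. Table~\ref{Tab} lists the simple systems in outcomes (ii), (iii) and (vi). All of them are exotic.

\begin{table}[ht]
\caption{Simple systems in Theorem A (ii), (iii) and (vi).}\label{Tab}
\small
\begin{tabular}{|c|c|c|c|}\hline
$S$ & $|S|$ & System & Case in \cite{vB}\\\hline
$\bE_n(q;\theta)$ & $q^{n+1}$ & $\fs(S,T)$ & $q=25$, $\theta=1$\\\hline
$\bE_3(25;\theta)$ & $5^8$ & $\fs^*(S,TT^\iota)$ & $\theta=1$\\\hline
$\bW(q;0,0,\nu)$, $\nu\ne0$ & $q^{p+1}$ & $\fs(S,T)$ & none\\\hline
$\bW(q;\lambda,\mu,\nu)$, $(\lambda,\mu)\ne(0,0)$ & $q^{p+2}$ or $q^{p+2}/p$ & $\fs(S,T)$ & $\bW(9;\zeta,\zeta,-1)$\\\hline
$S^\dagger$ & $5^9$ & $\D^\dagger$ & none\\\hline
\end{tabular}
\end{table}

\section{Preliminaries: Groups}

Throughout, $p$ is odd, $q=p^m$ with $m\ge2$, $K=\GF(q)$ and $T=K^\times$. We write $K_i$ for the $\GF(p)T$-module $K$ on which $t$ acts as multiplication by $t^i$. We often use that a semilinear map of $K$ of order $q-1$ is linear. Indeed, if its field automorphism has order $k$, then its own order divides $k(q^{1/k}-1)$.

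\begin{lemma}\label{Wt}
\begin{enumerate}
\item The modules $K_{-1},K_1,\dots,K_p$ are irreducible and, apart from $K_1\cong K_p$, pairwise non-isomorphic.
\item Let $0\le k<j\le i\le p$ with $j\ge2$. The equivariant biadditive maps $K_i\times K_j\to K_k$ are spanned over $K$ by $(ab)^{1/p}$ if $i+j=p$ and $k=1$, or if $(i,j,k)=(p,p,2)$; by $a^{1/p^2}b^{1/p}$ if $(i,j,k)=(p,p-1,1)$; and by $ab^p$ and $a^pb$ if $m=2$ and $(i,j,k)=(p-1,p-1,0)$. In all other cases they vanish.
\item Let $0\le k<i\le p$ with $i\ge2$. The equivariant biadditive maps $K_{-1}\times K_i\to K_k$ are spanned by $xa$ if $k=i-1$, and by the Galois conjugates of $xa^{1/p}$ if $(i,k)=(p,0)$. In all other cases they vanish.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $p$ modulo $q-1$ permutes base $p$ digits cyclically. Each of $1,\dots,p$ has one non-zero digit, while $q-2$ has $m$. This gives (i).

The monomials $a^{p^r}b^{p^s}$ form a basis for the biadditive maps, and in (ii) we need $ip^r+jp^s\equiv k \pmod{q-1}$. If the two digits on the left are in different positions, the sum must be $q-1$, which gives the last case. Otherwise the digits must sum to $p$ or to $k$. Since $k<j$, this gives the other cases. Part (iii) follows in the same way from $ip^s\equiv k+p^r$.
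\end{proof}

\begin{lemma}\label{FF}
Let $G$ have a strongly $p$-embedded subgroup and act faithfully on an abelian $p$-group $W$. Suppose that $B\ne1$ is a $p$-subgroup with $[W,B,B]=1$ and $\min(|W:C_W(B)|,|[W,B]|)\le r:=|B|$. Then $B$ is a Sylow $p$-subgroup, $O^{p'}(G)\cong\SL_2(r)$, and $W=V\times C_W(O^{p'}(G))$ with $V$ a natural module.
\end{lemma}
\begin{proof}
By duality we may assume that $|W:C_W(B)|\le|B|$. As $O_p(G)=1$, $\Omega_1(W)$ is a faithful failure to factorize module. Henke's theorem \cite[Theorem 5.6]{He} states that then $L=O^{p'}(G)\cong \SL_2(r')$ for some $r'$, and that $\Omega_1(W)/C_{\Omega_1(W)}(L)$ is a natural module. Let $z$ be the involution of $L$. Then $W=[W,z]\times C_W(z)$. Each composition factor of $[W,z]$ is natural, so contributes at least $r'$ to $|W:C_W(B)|\le r\le r'$. Hence there is only one such factor, $r=r'$, and $B$ centralizes $C_W(z)$.
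\end{proof}

\begin{lemma}\label{SE}
Let $G=O^{p'}(G)$ have a strongly $p$-embedded subgroup and an elementary abelian Sylow $p$-subgroup $U$ of order $r=p^k\ge p^2$.
\begin{enumerate}
\item $\Aut_G(U)$ is irreducible on $U$, and is either non-abelian or cyclic of order $(r-1)/2$.
\item Suppose that an element of order $p$ has $k$ non-trivial Jordan blocks on a faithful $\GF(p)G$-module. Then $G\cong\SL_2(r)$ or $\PSL_2(r)$; or $G/O_{p'}(G)\cong\Alt(2p)$; or $r=9$, $G\cong \mathrm M_{11}$, $2.\PSL_3(4)$ or $4.\PSL_3(4)$, and the module has one non-trivial composition factor, of dimension $5$, $6$ or $8$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem 7.6.1]{GLS}, $G/O_{p'}(G)$ is one of $\PSL_2(r)$, $\Alt(2p)$ $(p\ge5)$, $\PSL_3(4)$, $\mathrm M_{11}$ $(p=3)$, ${}^2\mathrm F_4(2)'$ and $\mathrm{Fi}_{22}$ $(p=5)$. Part (i) is read off from their Sylow normalizers. Part (ii) is contained in \cite[Theorem 1.2]{Jordan}, the main theorem of that paper.
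\end{proof}

The next lemma is a variant of Glauberman's norm argument; compare \cite{GL}.

\begin{lemma}\label{Trace}
Let $U\in\mathrm{Syl}_p(G)$ be elementary abelian of order $q$, with $N_G(U)$ strongly $p$-embedded in $G$. Let $W$ be a $\GF(p)G$-module with $[W,U;p]=0$. If $W_1\le C_W(U)$ is $N_G(U)$-invariant and $W_1\cap[W,U]=0$, then $W_1$ is $G$-invariant.
\end{lemma}
\begin{proof}
By Maschke's theorem there is an $N_G(U)$-equivariant projection $e$ onto $W_1$ which kills $[W,U]$. Its relative trace to $G$ is $e+f$, where $f$ is a sum of terms $\sum_{u\in U}u^{-1}hu$ with $h\in\mathrm{End}(W)$. Let $I$ be the augmentation ideal of $\GF(p)U$. Then $\sum_{u\in U}u\in I^{2(p-1)}$ and $I^p$ kills $W$, so $f\in I^{p-1}\mathrm{End}(W)I^{p-1}$. Hence $ef=fe=f^2=0$, and $e=(e+f)^2$ commutes with $G$.
\end{proof}

\section{Preliminaries: Fusion Systems}

Let $\fs$ be a saturated fusion system on $S$. We freely use the extension axiom, the Alperin--Goldschmidt theorem and the model theorem \cite[I.3.5, I.4.9]{AKO}. Two $\fs$-automorphisms of a group which agree on an $\fs$-centric subgroup differ by an inner automorphism. A subgroup is normal in $\fs$ if and only if it lies in every essential subgroup and is invariant under their automizers and under $\Aut_\fs(S)$ \cite[I.4.5]{AKO}.

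Let $R$ be essential. An element of $N_S(R)$ which centralizes every factor of an $\Aut_\fs(R)$-invariant series of $R$, or centralizes $R/\Phi(R)$, lies in $R$. Write $H_\fs(R)$ for the subgroup of $\Aut_\fs(R)$ generated by the elements which extend in $\fs$ to larger subgroups. Its image $H$ in $G=\Out_\fs(R)$ is strongly $p$-embedded \cite[I.3.3]{AKO}.

We call an $\Aut_\fs(R)$-invariant central section $W$ of $R$ \emph{effective} if either
\begin{enumerate}[label=(\alph*)]
\item some subgroup of $W$ is invariant under $H$ but not under $G$; or
\item $W$ is a factor of an invariant series of $R$, and some element of $N_S(R)\setminus R$ centralizes all the other factors.
\end{enumerate}
An \emph{offender} on $W$ is a subgroup $B\le N_S(R)$ with $B\not\le R$, $[W,B,B]=1$ and $\min(|W:C_W(B)|,|[W,B]|)\le|BR:R|$.

\begin{lemma}\label{Eff}
Let $W$ be effective. Then $C_{N_S(R)}(W)=R$. If $B$ is an offender, then $N_S(R)=BR$ and $W=V\times C_W(O^{p'}(G))$, where $V$ is a natural $\SL_2(r)$-module and $r=|N_S(R):R|=|[W,B]|=|W:C_W(B)|$.
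\end{lemma}
\begin{proof}
We claim that $C_G(W)H\ne G$. This is clear in case (a). In case (b), the centralizers in $\Aut_\fs(R)$ of $W$ and of the other factors are normal subgroups which meet inside $\Inn(R)$. So $C_G(W)$ centralizes a non-trivial $p$-element of $H$ and lies in $H$.

Thus $C_G(W)H$ is strongly $p$-embedded in $G$. It follows that $C_G(W)$ is a $p'$-group and that Lemma~\ref{FF} applies to $G/C_G(W)$.
\end{proof}

In this situation a \emph{torus element} is an element of $O^{p'}(\Aut_\fs(R))$ which normalizes $\Aut_S(R)$ and acts on $V$ as a diagonal matrix of order $r-1$. It extends to $N_S(R)$. Our use of (a) is close to arguments of Oliver \cite[Lemma 2.3]{Ol} and Gautam \cite[Section 3]{Ga2}.

\begin{proposition}\label{Add}
Let $\fs_0$ be a saturated fusion system on $S$, and let $P$ be abelian, $\fs_0$-centric and fully $\fs_0$-normalized. If $\Aut_{\fs_0}(P)$ is strongly $p$-embedded in $\Delta\le\Aut(P)$, then $\langle\fs_0,\Delta\rangle$ is saturated.
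\end{proposition}
\begin{proof}
This is a case of \cite[Proposition 5.1]{BLO}.
\end{proof}

\begin{theorem}\label{Exotic}
If a minimal non-trivial strongly closed subgroup of $\fs$ is proper and supports no normal subsystem, then $\fs$ is exotic.
\end{theorem}
\begin{proof}
This is deduced from the work of Flores and Foote \cite{FF} in \cite[Section 3]{vB}.
\end{proof}

\section{The Standard $p$-groups}\label{Std}

Let $2\le n\le p$ and let $C$ be a finite abelian $p$-group. Form the abelian group
\[A=e_1(K)\oplus\dots\oplus e_n(K)\oplus C,\]
where $T$ acts on $e_i(K)$ as on $K_i$ and centralizes $C$. When $n=p$ we also allow $e_1(K)\oplus e_p(K)$ to be replaced by the Witt vectors of length two over $K$, with $T$ acting by Teichm\"uller representatives. Either way, $p\,e_p(a)=e_1(\nu a^{1/p})$ for some $\nu\in K$, and $e_p$ is additive modulo $e_1(K)$.

For $x\in K$, let $D_x$ be the endomorphism of $A$ which kills $e_1(K)$ and $C$ and satisfies
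\[e_i(a)D_x=e_{i-1}(xa)\quad(2\le i<p),\qquad e_p(a)D_x=e_{p-1}(xa)+\phi(xa^{1/p}).\]
Here $\phi:K\to C$ is additive. We give $A$ an alternating bracket of one of four types, in which all brackets between summands that are not listed are zero.
\begin{enumerate}[label=(\Roman*)]
\item The bracket is zero.
\item $(p+1)/2\le n\le p-2$, and $[e_i(a),e_{p-i}(b)]=e_1((-1)^i\theta(ab)^{1/p})$ for $p-n\le i\le n$, where $\theta\in K^\times$.
\item $n=p-1\ge4$, $m=2$, and $[e_n(a),e_n(b)]=\chi(ab^p-a^pb)$ is not identically zero, where $\chi:K\to C$ is additive.
\item $n=p$ and, for $c\in C$,
\[[e_p(a),c]=e_1(a^{1/p}\psi(c)),\qquad [e_p(a),e_{p-1}(b)]=e_1(\mu a^{1/p^2}b^{1/p}).\]
Here $\psi:C\to K$ is additive and non-zero, $\lambda,\mu\in K$, and $\psi(\phi(w))=\lambda w+\mu w^{1/p}$ for all $w\in K$.
\end{enumerate}
Parameters which do not appear are taken to be zero. The maps $D_x$ commute, are additive in $x$ and kill all brackets, and any product of $p$ of them vanishes. Moreover
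\begin{equation}\label{Der}
[uD_x,v]+[u,vD_x]=0.
\end{equation}
In type II this comes from the alternating signs. In type IV it amounts to the symmetry in $a$ and $b$ of
\begin{equation}\label{Tri}
[e_p(a),e_p(b)D_x]=e_1\bigl(\lambda x(ab)^{1/p}+\mu x^{1/p}(a^{1/p^2}b^{1/p}+a^{1/p}b^{1/p^2})\bigr).
\end{equation}
Make $A$ a group by $uv=u+v+\frac12[u,v]$, and let $x\in X:=K_{-1}$ act on it as $\exp(D_x)$. We call $N=X\ltimes A$, with its action of $T$, a \emph{standard group}.

The group of type II with $C=0$ is $\bE_n(q;\theta)$. Now let $n=p$ and $\phi(w)=\lambda w+\mu w^{1/p}$, let $\phi(K)\le C\le K$, and let $\psi$ be the inclusion. The resulting group is $\bW(q;\lambda,\mu,\nu;C)$, and we omit $C$ from the notation when $C=\phi(K)$. Finally, $S_{n-1}(q)$ is the group of type I with $\nu=0$ and $C=0$, and $S_\Lambda(q)$ is the group of type I with $n=p$, $\nu=0$ and $\phi$ bijective. To see this, write the modules of \cite{Poly} in the basis of monomials and its dual, respectively.

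We fix the notation
\[Z=e_1(K),\quad A_i=e_1(K)+\dots+e_i(K)+C,\quad Y=A_2,\quad M=A_{n-1},\quad N_i=XA_i,\]
with $A_0=1$. Note that $N_N(N_i)=N_{i+1}$ for $1\le i<n$.

\begin{lemma}\label{Rec}
Let $2\le n\le p$ and let $T$ act on a $p$-group $N=X\ltimes A$, where $X\cong K_{-1}$ is $T$-invariant. Suppose that $Z\le A_1<\dots<A_n=A$ are $T$-invariant normal subgroups of $N$ such that
\begin{enumerate}
\item $A_2$ is abelian, $Z\cong K_1$, $A_1=Z\times C_{A_1}(T)$, and $A_i/A_{i-1}\cong K_i$ for $i\ge2$; and
\item $[A_1,X]=1$, $[A_2,X]=Z$, and $[A_i,X]\not\le A_{i-2}$ for $i\ge3$.
\end{enumerate}
Then $N$ is a standard group.
\end{lemma}
\begin{proof}
The sections $Z$ and $A_i/A_{i-1}$, $i\ge2$, are irreducible under $T$ and so are central in $N$. The section $A_1/Z$ is also central, since $T$ centralizes it and $N=[N,T]A_1$. Let $n\ge3$. Lemma~\ref{Wt}(ii), applied to commutator maps, gives $[A_2,A]\le Z$ and $A'\le A_{n-2}$, and also $A'\le Z$ when $n=3$. So $A$ has class at most $n-1<p$ for every $n$, and we regard it as a Lie ring by the Lazard correspondence.

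Decomposing under $T$ gives the additive structure above, with $C=C_{A_1}(T)$. Any product of $p$ operators $x-1$ vanishes, so $D_x=\log x$ is defined and additive in $x$. By Lemma~\ref{Wt}(iii) it has the required form once the $e_i$ are rescaled. By Lemma~\ref{Wt}(i) and (ii), the only possible brackets are $[e_i(a),e_{p-i}(b)]=e_1(\theta_i(ab)^{1/p})$ and those written above in terms of $\chi$, $\psi$ and $\mu$. These lie in $A_1$, which $X$ centralizes. Hence $[ux,v]=[u,vx^{-1}]$, and taking logarithms gives \eqref{Der}.

Applied to $e_i(K)$ and $e_{p+1-i}(K)$, \eqref{Der} gives $\theta_{i-1}=-\theta_i$. If $n\ge p-1\ge4$, the case $i=2$ gives $\theta_2=0$, so that every $\theta_i$ vanishes. Let $n=p$. Applied to $e_p(K)$ and $e_{p-1}(K)$, \eqref{Der} shows that $e_{p-1}(K)$ is abelian. Put $h(w)=\psi(\phi(w))-\mu w^{1/p}$. Applied to two elements of $e_p(K)$, \eqref{Der} gives $a\,h(xb)=b\,h(xa)$ for all $a,b,x$. So $h(w)=\lambda w$ for some $\lambda$. In particular, $\mu=0$ if $\psi=0$.
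\end{proof}

Identify $N/M$ with $K^2$ by $x\,e_n(a)\mapsto(x,a)$. Its one-dimensional $K$-subspaces are the \emph{lines} $\ell_\infty=A/M$ and $\ell_\kappa=\{(x,\kappa x)\}$, $\kappa\in K$. An element $t\in T$ sends $\ell_\kappa$ to $\ell_{t^{n+1}\kappa}$. If $n\ge3$ and $g\in N$ has image $(x,a)$, then
\begin{equation}\label{Com}
[e_2(b)+c,g]=e_1\bigl(xb+\theta'(ab)^{1/p}-a^{1/p}\psi(c)-\mu'a^{1/p^2}b^{1/p}\bigr).
\end{equation}
Here $\theta'=\theta$ if $n=p-2$, $\mu'=\mu$ if $p=3$, and each is zero otherwise. Field automorphisms are linearly independent. So for $\kappa\in K^\times$, the element $e_2(b)+c$ centralizes $\ell_\kappa$ if and only if
\begin{equation}\label{Cent}
\psi(c)=0\quad\text{and either } b=0,\text{ or } q=9\text{ and }b=\mu\kappa b^3.
\end{equation}

\begin{lemma}\label{Basic}
Let $N$ be a standard group.
\begin{enumerate}
\item For $g\in N\setminus A$ and $i\ge3$, commutation with $g$ induces a bijection $A_i/A_{i-1}\to A_{i-1}/A_{i-2}$. Elements which commute modulo $A_{n-2}$ have images on a common line.
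\item $Z(N)=Z\times\ker\psi$, $Z_i(N)=A_i$ for $2\le i<n$, and $\gamma_n(N)=Z$. Also $[Y,M]=1$, and $[u,N]=Z$ for $u\in Y\setminus Z(N)$.
\item Each element of $XM\setminus M$ has a conjugate whose centralizer is $N_1$ and whose centralizer modulo $A_1$ is $N_2$.
\item Let $n\ge3$ and let $U$ be a subgroup of a line $\ell\ne\ell_\infty$. Then $|Y:C_Y(U)|\ge|U|$. This holds for $\ell_\infty$ too if $n=3$ and $(\theta,\mu)\ne(0,0)$.
\item $A$ is characteristic if $n\ge4$, or if $n=3$ and $N$ has type \textup{I}. If $N$ does not have type \textup{IV}, then $\Aut(N)$ acts semilinearly on $N/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from the relations, and (ii) follows from (i) and \eqref{Com}. By (i), an element of $XM\setminus M$ is conjugate into $XA_1$, and (iii) follows.

For $g\notin A$, the map $b\mapsto[e_2(b),g]$ has kernel of order at most $p$. This proves (iv) for $U<\ell\ne\ell_\infty$. For $U=\ell$ use $C_Y(\ell_0)=A_1$ and \eqref{Cent}, noting that $\mu\ne0$ forces $\psi\ne0$. In the last case of (iv), $[Y,e_3(a)]=Z$ for all $a\ne0$.

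For (v), $A=C_N(M/Z_{n-3}(N))$ in the cases stated. Outside type IV, the subgroup $A_{n-2}$ is characteristic, so $\Aut(N)$ permutes the lines by (i). An additive bijection of $K^2$ which permutes the lines is semilinear.
\end{proof}

\begin{lemma}\label{Diag}
Let $n\ge3$, and consider an isomorphism between standard groups over $K$ which preserves $\ell_0$ and $\ell_\infty$. There are $\xi,\beta\in K^\times$ and $\sigma\in\Aut(K)$ such that it induces $x\mapsto\xi x^\sigma$ on $N/A$, and $a\mapsto\beta\xi^{-i}a^\sigma$ on $Z$ $(i=1)$ and on $A_i/A_{i-1}$ $(i\ge2)$. It induces $w\mapsto\beta^{1-1/p}w^\sigma$ on $A_1/Z(N)\cong\psi(C)$, and it transforms $(\theta,\lambda,\mu,\nu)$ into
\[\bigl(\theta^\sigma\beta^{1-2/p},\ \lambda^\sigma\beta^{1-2/p},\ \mu^\sigma\beta^{1-1/p-1/p^2},\ \nu^\sigma\beta^{1-1/p}\bigr).\]
Every triple $(\xi,\beta,\sigma)$ arises from a change of coordinates.
\end{lemma}
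\begin{proof}
The isomorphism preserves $A_1=C_Y(\ell_0)$, and so every $A_i$. Commutation with $N/A$ is given on consecutive factors by multiplication in $K$, so the induced additive maps have the stated form. The parameters can be read off on these factors from $[A,A_1]$, from $[A,A_{p-n}]$, from \eqref{Tri} and from $p$th powers. Substitution gives the formulas.
\end{proof}

In particular, an automorphism which fixes $\ell_0$ and $\ell_\infty$ and has $\sigma=1$ satisfies
\begin{equation}\label{Beta}
\beta^{p-2}=1\text{ if }(\theta,\lambda)\ne(0,0),\quad \beta^{p^2-p-1}=1\text{ if }\mu\ne0,\quad \beta^{p-1}=1\text{ if }\nu\ne0.
\end{equation}

\begin{lemma}\label{IV}
Let $N$ have type \textup{IV}. Then $A$ is characteristic. Either $\Aut(N)$ fixes $\ell_0$ or, in suitable coordinates, $N=\bW(9;\zeta,\zeta,-1)\times\ker\psi$ with $\zeta^2=-1$, and the orbit of $\ell_0$ is $\{\ell_0,\ell_1,\ell_{-1}\}$.
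\end{lemma}
\begin{proof}
As $X$ is abelian, every automorphism takes $\ell_0$ to a line. Suppose first that one takes it to $\ell_\kappa$ with $\kappa\in K^\times$. Then $|C_Y(\ell_\kappa):Z(N)|=|\psi(C)|>1$, so \eqref{Cent} gives $q=9$, $|\psi(C)|=3$ and $(\mu\kappa)^4=1$. Rescale so that $\kappa=1$.

The line $\ell_1$ is covered by an abelian subgroup, so $\phi$ kills every $xy^3-x^3y$. Thus $\phi(\zeta)=0$. It follows that $\lambda=\mu$, $\psi(C)=\mu\GF(3)$ and $C=\phi(K)\times\ker\psi$. For $g$ with image $(x,x)\ne0$ we must have $[Y,g]=Z$, that is,
\[x\{b-\mu b^3\mid b\in K\}+x^3\mu\GF(3)=K.\]
This fails for $\mu=1$ and $x^2=\zeta$, and for $\mu=-1$ and $x=1$. So $\mu=\zeta$, after applying a field automorphism if necessary.

For $u\in e_3(x)+M$ we have $(xu)^3=3u+uD_x^2+2[uD_x,u]$. The last term vanishes by \eqref{Tri}, since $\lambda+2\mu=0$. So $(xu)^3\in e_1((\nu+1)x^3)+C$. Some such element has order $3$, and therefore $\nu=-1$. Now $\ell_0,\ell_{\pm1},\ell_\infty$ are the only subgroups of order $9$ in $N/M$ whose preimages are abelian modulo $Z(N)$. Since $T$ interchanges $\ell_{\pm1}$ and $|Y:C_Y(\ell_\infty)|=27$, the lemma holds in this case.

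We may now assume that the orbit of $\ell_0$ lies in $\{\ell_0,\ell_\infty\}$ and, by Lemma~\ref{Basic}(v), that $p=3$. Suppose that $\alpha$ interchanges the two lines. Then $|Y:C_Y(\ell_\infty)|=q$, so $\mu=0$ and $\psi(C)=K$. Also $\lambda\ne0$, for otherwise $A=C_N(N')$. By Lemma~\ref{Diag} and \eqref{Beta}, $T^\alpha$ centralizes $Y/C_Y(\ell_\infty)\cong\psi(C)$. But $T$ does not centralize $Y/C_Y(\ell_0)$.

Hence $\Aut(N)$ fixes $\ell_0$ and $A_1$, and so acts semilinearly on $N/M$. If it moved $\ell_\infty$, a commutator of elements from two conjugates of $T$ would act as $(x,a)\mapsto(x+\gamma a,a)$ with $\gamma\ne0$. This automorphism centralizes $Z=[A,X,X]$, yet changes $[e_3(a),x,e_3(b)]\in Z$ by $e_1(\gamma xab)$, a contradiction.
\end{proof}

\begin{lemma}\label{Lines}
Suppose that $N$ does not have type \textup{IV}. Let $\bar\Gamma\le\mathrm{P\Gamma L}_2(q)$ be induced on the lines by a group of automorphisms containing $T$. If the stabilizer of $\ell_0$ in $\bar\Gamma$ is a $p'$-group, then one of the following holds:
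\begin{enumerate}
\item $\bar\Gamma$ is a $p'$-group and preserves $\{\ell_0,\ell_\infty\}$;
\item $\bar\Gamma$ fixes $\ell_\infty$ and has a non-trivial normal Sylow $p$-subgroup, consisting of translations $\ell_\kappa\mapsto\ell_{\kappa+\gamma}$; or
\item $q=25$, $N$ has type \textup{II}, and $\bar\Gamma\cap\PGL_2(q)\cong\PGL_2(5)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $H=\bar\Gamma\cap\PGL_2(q)$. The image $\bar T$ of $T$ has order $(q-1)/\gcd(n+1,q-1)>1$ and fixes only $\ell_0$ and $\ell_\infty$. If $\bar\Gamma$ fixes $\ell_\infty$, then $H$ is a group of translations extended by a cyclic group containing $\bar T$. The Frattini argument gives (i) or (ii).

Otherwise, by Lemma~\ref{Basic}(v), either $n=2$, or $n=3$, $p=5$ and $N$ has type II. So $|\bar T|\ge6$, and we use Dickson's list of subgroups of $\PGL_2(q)$ \cite[II.8.27]{Hu}. If $H$ is a $p'$-group, it is cyclic or dihedral and (i) holds. If $O_p(H)\ne1$, then $\bar\Gamma$ fixes a line, which can only be $\ell_\infty$. In the remaining case $H\cong\PSL_2(r)$ or $\PGL_2(r)$ preserves a projective line over a subfield $\GF(r)$, and $\ell_0$ is not one of its points. Then $q\ge r^2$ and $|\bar T|$ divides $r+1$. So $r-1\le\gcd(n+1,q-1)$, which leaves only (iii).
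\end{proof}

We close this section with the group $E=\bE_3(25;\theta)$. Its Lie ring is $K^2\oplus e_2(K)\oplus Z$, with
\[[(x,a),(y,b)]=e_2(ya-xb),\qquad[e_2(b),v]=e_1(\pi(bv)),\qquad\pi(x,a)=x+\theta a^5.\]
A $\GF(5)$-basis $w_1,w_2$ of $\ker\pi$ is also a $K$-basis of $K^2$. Write $[w_1,w_2]=e_2(\delta)$. Then $\delta/\theta$ has the form $a^5b-ab^5$, so it has order $8$ and is a cube.

An element $g\in\GL_2(K)$ is induced by an automorphism of $E$ if and only if $\det(g)g$ preserves $\ker\pi$. Such elements form the group
\[\Lambda=\langle\omega\rangle\times\GL(\ker\pi)\cong3\times\GL_2(5),\]
where $\omega$ is a scalar of order $3$. We let $\Lambda$ act on $E$ preserving the three summands. Then $\Lambda=\SL_2(5)T$ and $C_\Lambda(Z)=\langle\omega\rangle$. The group $\Lambda$ is transitive on the twenty lines which meet $\ker\pi$ trivially. Some $\iota\in\Lambda$ interchanges $\ell_0$ and $\ell_\infty$, and the stabilizer of $\ell_0$ is $TT^\iota=\langle\omega\rangle\times T$.

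By Lemma~\ref{Diag}, there are at most two groups $E$: one with $\theta=1$, and one, which we call $E^\dagger$, with $\theta$ a non-cube. Suppose that an automorphism acts non-linearly on $E/M$, as $g$ say, and as $b\mapsto db^5$ on $M/Z$. Then $dg$ preserves $\ker\pi$, so $d^3\delta^5\in\delta\GF(5)$ and $\theta$ is a cube. Therefore $\Aut(E^\dagger)$ induces exactly $\Lambda$ on $E^\dagger/M$. As the Frobenius map acts on $\bE_3(25;1)$, the two groups are not isomorphic.

\section{Fusion Systems related to the Standard $p$-groups}\label{Con}

Let $S$ be a standard group with $n\ge3$. Put $P=N_1$ and $V=X\times Z=K^2$, so that $P=V\times C$. Let $L=\SL_2(K)$ act naturally on $V$ and trivially on $C$. Then $\Aut_S(P)T$ is a Borel subgroup of $L$. The scalars are the only endomorphisms of $V$ which preserve $X$ and $Z$ and commute with $\Aut_S(P)$. So $L$ is determined by $\Aut_S(P)$ and the decomposition $P=X\times Z\times C$ under its torus.

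Let $\Sigma$ be a $p'$-subgroup of $\Aut(S)$ which contains $T$ and normalizes $X$ and $C$. Then $\Sigma$ normalizes $L$, and we set
\[\fs(S,\Sigma)=\langle\fs_S(S\rtimes\Sigma),L\rangle.\]
Next let $S=\bE_3(25;\theta)$, and let $\Sigma$ be a $5'$-subgroup of $\Aut(S)$ which contains $TT^\iota$ and preserves $\{X,X^\iota\}$. We set
\[\fs^*(S,\Sigma)=\langle\fs_S(S\rtimes\Sigma),L,L^\iota\rangle.\]
Finally, let $S^\dagger$ be a Sylow $5$-subgroup of $E^\dagger\rtimes\Lambda$, and set
\[\D^\dagger=\langle\fs_{S^\dagger}(E^\dagger\rtimes\Lambda),L\rangle.\]
Since $T$ is transitive on the six Sylow subgroups, this choice is immaterial. The normalizer of $P$ in $E^\dagger\rtimes\Lambda$ is $N_2TT^\iota$. All these systems are saturated by Proposition~\ref{Add}, which we apply twice for $\fs^*(S,\Sigma)$ if $\Sigma$ normalizes $X$.

\begin{proposition}\label{Simple}
Let $\fs$ be $\fs^*(S,\Sigma)$, $\D^\dagger$, or $\fs(S,\Sigma)$ with $\ker\psi=0$. Then $O_p(\fs)=1$, and:
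\begin{enumerate}
\item $\fs(S,\Sigma)$ is exotic if $C=\phi(K)$, and it is simple if and only if $C=\phi(K)$ and $\Sigma=T$;
\item $\fs^*(S,\Sigma)$ is simple if and only if $\Sigma=TT^\iota$, and then it is exotic; and
\item $\D^\dagger$ is simple and exotic.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N$ be the standard group involved. A non-trivial strongly closed subgroup meets $Z$, so it contains $V$ and hence $S_1=\langle V^{\Aut_\fs(N)}\rangle$. As $S_1\not\le P$, we have $O_p(\fs)=1$. The systems $\fs(S,T)$ and $\fs^*(S,TT^\iota)$ are invariant under the respective groups $\Sigma$, so they are normal in $\fs(S,\Sigma)$ and $\fs^*(S,\Sigma)$. If $C\ne\phi(K)$, the focal subgroup $S'[S,T]$ of $\fs(S,T)$ is proper. So the conditions for simplicity are necessary.

Assume that $C=\phi(K)$. Then $S_1=XM$ in (i) and $S_1=N$ otherwise, and $S_1$ is the minimal non-trivial strongly closed subgroup. Let $\mathcal N$ be a non-trivial normal subsystem, supported on $S_2$. Then $S_2$ is $S_1$ or $S$, and $L\le\Aut_{\mathcal N}(P)$. So a generator $t$ of $T$ extends in $\mathcal N$ from $P$ to $N_2$. Every $\fs$-morphism on a non-abelian subgroup of $N$ extends to $N$. Hence each $N_i<S_2\cap N$ with $i\ge2$ is fully normalized in $\mathcal N$, and $\Aut_{N_{i+1}}(N_i)\trianglelefteq\Aut_\fs(N_i)$. It follows that $t\in\Aut_{\mathcal N}(S_2\cap N)$.

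Suppose that $S_2\ne S$. Then $t$ lies in the normal $p'$-subgroup $\Out_{\mathcal N}(S_1)$ of $\Out_\fs(S_1)$. So $t$ centralizes $S/XM\cong K_n$ in (i), and is central in $\Lambda$ in (iii). Both statements are false, so $S_2=S$. Theorem~\ref{Exotic} now gives exoticity in (i) and (iii). Moreover, $\mathcal N$ contains $L$ and the normal closure of $T$ in $\Aut_\fs(N)$, and in (ii) it likewise contains $L^\iota$ and $T^\iota$. This proves the claims of simplicity.

Finally, a group of least order realizing $\fs^*(S,TT^\iota)$ would be simple. By Lemma~\ref{Basic}(iv), $S$ has order $5^8$ and rank $4$, which excludes the alternating and sporadic groups. In Lie type groups of characteristic $5$, essential subgroups are normal in $S$ by the Borel--Tits theorem. In other characteristics, $S$ would have a unique elementary abelian subgroup of maximal rank \cite[Theorem 4.10.3]{GLS}. The subgroup $P$ rules out both.
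\end{proof}

\section{The Normalizer Tower of an Abelian Essential Subgroup}\label{Tower}

In this section $\fs$, $S$, $P$ and $q$ are as in Theorem D. Put $N_1=P$ and $N_{i+1}=N_S(N_i)$. We choose $P$ in its $\fs$-class so that $(|N_2|,|N_3|,\dots)$ is lexicographically maximal. Then every $N_i$ is fully normalized. Consequently, for $N_{i-1}<N_i$,
\begin{equation}\label{Stab}
\text{the stabilizer of $N_{i-1}$ in $\Out_\fs(N_i)$ is a $p'$-group.}
\end{equation}
Indeed, otherwise Sylow's theorem gives an $\Aut_\fs(N_i)$-conjugate of $N_{i-1}$ whose normalizer properly contains $N_i$.

\begin{lemma}\label{Base}
We have $O^{p'}(\Aut_\fs(P))\cong\SL_2(q)$, and a torus $T$ of this group lifts to $\Aut_\fs(N_2)$, making $N_2$ a standard group with $P=XA_1$.
\end{lemma}
\begin{proof}
For $g\in N_3\setminus N_2$, the group $P^g$ is an offender on $P$. So $N_2=PP^g$ and $P=V\times C$ as in Lemma~\ref{Eff}. In particular, $N_2/V$ is abelian. Lift a torus element to an automorphism of $N_2$ of order $q-1$. Identify the group it generates with $T$, so that $V=X\times Z$ with $Z=[V,N_2]\cong K_1$ and $X\cong K_{-1}$. Lemma~\ref{Rec} applies with $A_1=ZC$ and $A_2=ZC_{N_2}(-1)$.
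\end{proof}

\begin{proposition}\label{Step}
Suppose that $N=N_n<S$ is standard with respect to $T\le\Aut_\fs(N)$. Let $G$ be the normal closure of $T$ in $\Gamma=\Out_\fs(N)$. Then one of the following holds:
\begin{enumerate}
\item $n<p$, $\Out_S(N)\trianglelefteq\Gamma$, and $N_{n+1}$ is standard with respect to a lift of $T$;
\item $N=\bW(9;\zeta,\zeta,-1)\times C_1$, $|N_4:N|=3$, and $G\cong\GL_2(3)$ is faithful on $Z$; or
\item $N=\bE_3(25;\theta)\times C_1$, $|N_4:N|=5$, and $G$ acts faithfully on $N/M$ as $\Lambda$.
\end{enumerate}
Here $C_1=\ker\psi$.
\end{proposition}
\begin{proof}
Let $\Gamma^\circ=C_\Gamma(M/N')$, which contains $G$. The kernel of $\Gamma^\circ$ on $N/M$ is a $p$-group fixing $\ell_0=N_{n-1}/M$. By \eqref{Stab}, $\Gamma^\circ$ is therefore faithful on $N/M$. Also by \eqref{Stab}, the length of the $\Gamma$-orbit of $\ell_0$ has $p$-part $|N_{n+1}:N|>1$.

Suppose that $N$ has type IV. By Lemma~\ref{IV}, $N$ is as in (ii), the orbit is $\{\ell_0,\ell_{\pm1}\}$, and $|N_4:N|=3$. Any automorphism of $N$ permutes these three lines and fixes $\ell_\infty$. So it acts on $N/M$ as
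\begin{equation}\label{Form}
(x,a)\mapsto(\varepsilon x h,\ (a+\gamma x)h),\qquad h\in\GL_{\GF(3)}(K),\ \varepsilon=\pm1,\ \gamma\in\GF(3).
\end{equation}
Cubing, taken modulo $\mho^1(M)$, identifies $A/M$ with $Z$, so $h$ gives the action on $Z$. If $h=1$, the commutators $[e_3(a),x,e_3(b)]$ force $\varepsilon=1$, and then the commutators $[e_3(a),x,y]$ with $x,y\in X$ force $\gamma=0$. Hence $G$ is faithful on $Z$. It contains $T$ and induces $\Sym(3)$ on the orbit, so (ii) holds.

For the other types we apply Lemma~\ref{Lines}, whose case (i) is impossible. In its case (iii), $G$ is a subgroup of $\Lambda$ containing $T$ and $\SL_2(5)$, and we obtain (iii). In its case (ii), the group $U$ of translations is a submodule of $K_{n+1}$ with $U=[U,T]$. So it is induced by the unipotent elements of $\Gamma^\circ$, and these form a normal Sylow $p$-subgroup of $\Gamma$. Thus $T$ lifts to $\Aut_\fs(N_{n+1})$, and $N_{n+1}/N\cong U$. The subgroups $Z$ and $A_i$ are normal in $N_{n+1}$, by Lemma~\ref{Basic}(ii) and because $\ell_\infty$ is fixed.

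If $n<p$, then $U=K_{n+1}$ by irreducibility. The group $N_{n+1}/A$ has the central subgroup $N/A\cong K_{-1}$. The involution of $T$ inverts this subgroup and fixes all commutators, so $N_{n+1}/A$ is abelian. By Lemma~\ref{Wt}(i) it is $K_{-1}\oplus K_{n+1}$. Let $A_{n+1}$ be the preimage of the second summand. Lemma~\ref{Rec} now gives (i).

It remains to exclude $n=p$. Here $A$ is abelian. Let $g\in N_{p+1}\setminus N$. There is $\kappa\ne0$ such that, for each $x\in X$, we have $x^g=xu$ with $u\in e_p(\kappa x)+M$. Then
\[0=(xu)^p=pu+uD_x^{p-1}\in e_1\bigl(\nu(\kappa x)^{1/p}+\kappa x^p\bigr)+C.\]
As this holds for all $x$, we get $m=2$ and $\nu\ne0$. The subgroup $T_0\le T$ of order $p+1$ centralizes $N_{p+1}/N$, and $C_N(T_0)=C$. So we may choose $g$ to centralize $T_0$. Then $g$ normalizes $C$, and $g^p\in C\le Z(N)$.

The element $g$ centralizes $A_1/C$ and each $A_i/A_{i-1}$ with $i\ge2$. It commutes with $-1\in T_0$, which acts on consecutive factors with opposite signs. So $g-1$ moves each term of this series of $A/C$ down at least two steps. Hence $(g-1)^{p-1}=0=p(g-1)$ on $A/C$. Modulo $C$ we obtain
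\[x^{g^p}=x\cdot u(1+g+\dots+g^{p-1})\equiv x\cdot pu\equiv x\cdot e_1(\nu(\kappa x)^{1/p}).\]
This contradicts $g^p\in Z(N)$.
\end{proof}

\begin{proposition}\label{Spor}
In cases \textup{(ii)} and \textup{(iii)} of Proposition~\ref{Step}, we have $S=N_4=S_0\times C_1$ with $S_0$ as in Theorem D. Moreover, $N=C_S(Z_2(S))$ is essential and $C_1$ is $\Aut_\fs(N)$-invariant.
\end{proposition}
\begin{proof}
The group $N_4/N$ acts non-trivially on $Z$ and on $N/M$, and centralizes $Z(N)/Z$. So $Z_2(N_4)=Z(N)$ by Lemma~\ref{Basic}(ii), and $N=C_{N_4}(Z_2(N_4))$ is characteristic in $N_4$. Hence $S=N_4$. As $\Out_S(N)$ has order $p$ and is not normal in $\Gamma$, $N$ is essential.

The involution $z\in T$ is the unique central involution of $G$. So the two direct factors $E=[N,z]$ and $C_1=C_{Z(N)}(z)$ are $\Aut_\fs(N)$-invariant, and $G$ centralizes $C_1$. The group $O=O_{p'}(G)$ has no fixed points on the upper central factors of $E$. This is clear in (iii), where $O=Z(\Lambda)$. In (ii), $O\cong Q_8$ has $\varepsilon=1$ and $\gamma=0$ in \eqref{Form}, and it acts on $M/Z(N)$ as on the symmetric square of $Z$.

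Consider the preimage of $G$ in a model for $N_\fs(N)$. The normalizer in it of a $T$-invariant lift of $O$ is a central extension of $G$ by $C_1$. This extension splits, since a Sylow $p$-subgroup of $G$ has order $p$ and is inverted in $G$. So the preimage is $(E\rtimes G)\times C_1$, with $T\le G\le\Aut(E)$. We show that $E$ determines $E\rtimes G$. In doing so we may assume that $C_1=1$.

In (iii), $O$ commutes with $T$, so it preserves the four non-isomorphic $T$-summands of the Lie ring $E$. Hence $O=Z(\Lambda)$ in $\Aut(E)$. Then $G$ preserves the three homogeneous components of $O$, and $G=\Lambda$.

In (ii), $G$ is a complement in $\Aut(E)$ to $J=C_{\Aut(E)}(Z)$. We saw after \eqref{Form} that $J$ centralizes $E/M=E/\Phi(E)$. By Sylow's theorem, any other complement has a conjugate which contains $O$, and so lies in $C_J(O)G$. Since $\Hom_O(E/M,M/Z)=0$, we have $C_J(O)=\Hom_O(E/M,Z)$. By \eqref{Form}, this is a uniserial two-dimensional module for $G/O\cong\Sym(3)$ with trivial head. For the subgroup of order $3$, the first cohomology group of this module has order $3$, and an involution inverts it. So $H^1(G/O,C_J(O))=0$, and all complements are conjugate.

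The fusion systems of $\mathrm F_3$ and $\mathrm M$ satisfy our hypotheses with $q=9$ and $q=25$ \cite[Sections 5 and 6]{vB}. Their Sylow subgroups have centres of order $p$, so they are not standard. They must therefore arise from (ii) and (iii) with $C_1=1$. In $\mathrm M$, the outer automizer of $E$ is $\Sym(3)\times\GL_2(5)$, so $E\not\cong E^\dagger$ and we may take $\theta=1$. The remaining choice $E=E^\dagger$ gives $S_0=S^\dagger$.
\end{proof}

These results prove the first assertion of Theorem D. Since $E^\dagger=C_{S^\dagger}(Z_2(S^\dagger))$, they also show that $S^\dagger$ is not a Sylow subgroup of $\mathrm M$. With Proposition~\ref{Simple}, this proves Theorem C.

\section{Fusion Systems on the Standard $p$-groups}

We now find the other essential subgroups. The first lemma will also be applied to $S^\dagger$.

\begin{lemma}\label{Out}
Let $\fs$ be saturated on $S$, and let $N\le S$ be standard with $n\ge3$. Let $R<N$ be essential with $R\not\le A$, and suppose that $H_\fs(R)$ normalizes $Z(N)$. Then $RM/M$ is a line $\ell\ne\ell_\infty$ and $N_S(R)\le N$. There is a torus element $\tau$ of order $q-1$ on $\ell$, and either
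\begin{enumerate}[label=(\alph*)]
\item $R$ is abelian, $[Y,g]=Z$ for $g\in R\setminus M$, and $Z$ is dual to $\ell$ as a $\langle\tau\rangle$-module; or
\item $R\cap A=Y$ and $\tau$ centralizes $Z$.
\end{enumerate}
If $\ell=\ell_0$, then $R$ is $N$-conjugate to $N_1$ or $N_2$ respectively.
\end{lemma}
\begin{proof}
The last statement follows from the rest of the proof and Lemma~\ref{Basic}(iii). If $Z(N)$ is not $\Aut_\fs(R)$-invariant, then $W=Z(R)$ is effective and $R=C_S(W)$. This is the situation in the first two cases.

\emph{Case 1: $Z(N)$ is not invariant and $W\not\le A$.} By Lemma~\ref{Basic}(i), $R\cap A\le Y$ and $RM/M$ lies in a line $\ell\ne\ell_\infty$. By Lemma~\ref{Basic}(iv), $Y$ is an offender on $W$. Let $V$ and $r$ be as in Lemma~\ref{Eff}, so that $N_S(R)=RY$ and $r\le q$. Choose $g\in V\setminus C_V(Y)$. Then $C_Y(g)=Y\cap R$, and $[Y,g]\le V$ has order $r$. Since $Y$ centralizes $R'$, we have $V\cap R'=1$.

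Let $h$ lie in the kernel of the homomorphism $A_3\to[Y,g]$, $h\mapsto[h,g,g]$. Then $[h,g]\in R$. Each $v\in R$ commutes with $g$, and $h\in Z_3(N)$, so
\[[h,v,g]=[h,g,v]\in V\cap R'=1.\]
Thus $[h,R]\le C_Y(g)\le R$, and $h\in RY\cap A=Y$. Hence $r\ge|A_3:Y|=q$. It follows that $V$ covers $\ell$, that $C_V(Y)=Z$, and that $R=V(R\cap Y)$ is abelian. So (a) holds.

\emph{Case 2: $Z(N)$ is not invariant and $W\le A$.} Let $g\in R\setminus A$. Then $Z(N)<W\le C_A(g)\le Y$, so $M\le R$. By Lemma~\ref{Basic}(ii), $|N:R|\ge q=|[W,N]|$, and $N$ is an offender. So $|N:R|=q$, $Z<V\le Y$, and $C_N(u)=R$ for all $u\in V\setminus Z$. As $V$ is irreducible and $[Y,g]\ne1$, we have $V\le R'$. If $n\ge4$, then $[A_3,g,g]\ne1$ and so $V\le\gamma_3(R)$.

We claim that $V\le e_1(K)+e_2(K)$. This is now clear unless $p=3$ and $n=3$. In that case $N$ has type IV, for otherwise $C_N(u)=A$. Let $u\in e_2(b)+c+Z$ lie in $V\setminus Z$. If $b=0$, then $R=XM$ and $R'=Z$, which is false. So by \eqref{Com}, $R/M$ has the equation
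\[x=a^{1/3}\psi(c)b^{-1}+\mu a^{1/9}b^{-2/3}.\]
The equation is independent of $u$, while $b$ takes every non-zero value. Therefore $\mu=0$ and $x=\gamma a^{1/3}$ for a constant $\gamma$. The terms involving $\phi$ then cancel in all commutators of $R$, which proves the claim. Thus $V=e_1(K)+e_2(K)$. But $g$ does not centralize this group, so Case 2 does not occur.

\emph{Case 3: $Z(N)$ is invariant.} Choose $j$ maximal such that $Z_1(N),\dots,Z_j(N)$ are invariant subgroups of $R$. Then $Z_{j+1}(N)\le R$, so $j\le n-2$. By maximality, $W=Z(R/Z_j(N))$ properly contains $A_{j+1}/Z_j(N)$. Since $R\not\le A$, Lemma~\ref{Basic}(i) shows that $W$ contains the image of an element outside $A$. The same lemma then shows that $R\cap A=A_{j+1}$ and that $RM/M$ lies in a line $\ell\ne\ell_\infty$.

If $j\ge2$, then $A_{j+1}=C_R(Y)$ is invariant, contrary to the choice of $j$. So $j=1$. Now $A_3$ centralizes the factors above and below $W$, so $W$ is effective. As $|A_3R:R|=q\ge|W:C_W(A_3)|$, the group $A_3$ is an offender. Lemma~\ref{Eff} shows that $W$ covers $\ell$ and that $N_S(R)=RA_3$. This group centralizes $Z(N)$, and hence so does $O^{p'}(\Aut_\fs(R))$. So (b) holds.
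\end{proof}

\begin{proposition}\label{Ess}
Let $\fs$ be saturated on a standard group $S$ with $n\ge3$. Suppose that $\Aut_\fs(S)$ preserves $\{\ell_0,\ell_\infty\}$, and that either $N_2$ is not essential or $(\lambda,\mu)\ne(0,0)$. Then every essential subgroup $R$ satisfies one of the following:
\begin{enumerate}
\item $R$ is conjugate to $P=N_1$;
\item $q=25$, $S$ has type \textup{II}, and $R$ is conjugate to $P^\iota$; or
\item $R=A$, and $S$ has type \textup{III}, or type \textup{I} with $\nu=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use downward induction on $|R|$. So a morphism defined on a proper overgroup of $R$ extends to $S$, unless that overgroup lies in $A$ and $A$ is essential.

\emph{Suppose that $R=A$ and \textup{(iii)} fails.} Then $Z$ lies in $A'$ or $\mho^1(A)$, which in the relevant case is central in $S$. So $G=O^{p'}(\Aut_\fs(A))$ centralizes $Z$. Each element of $N_G(\Aut_S(A))$ extends to $S$, with $\sigma=1$ and $\xi=\beta$ in Lemma~\ref{Diag}. By Lemma~\ref{SE}(i), some such $\beta$ has order $(q-1)/2$. This number divides none of $p-2$, $p-1$ and $p^2-p-1$. So \eqref{Beta} leaves only type IV with $\lambda=\mu=0$. There $S$, and hence $G$, centralizes $A/Z(A)$. This again gives $\beta^{p-1}=1$, a contradiction.

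\emph{Suppose that $R<A$.} Then $A$ is non-abelian. Since $A'\le Z(S)$, the section $W=Z(R)$ is effective and $R=C_A(W)$.

Assume that $|A:R|<|A'|$. In type III we have $|A'|=p$, and in type II every non-central element of $A$ has $q$ conjugates in $A$. So $S$ has type IV. If $\mu\ne0$, then $[u,M]=Z$ for all $u\in A\setminus M$. Hence $W\le M<R$ and $R'=Z$, so $A$ centralizes $R/\Phi(R)$, which is absurd. If $\mu=0$, each element of $A$ outside $e_p(K)+Z(A)$ has $q$ conjugates in $A$. So $R=e_p(K)+Z(A)$ and $|\psi(C)|<q$. Then $\lambda=0$, $S'\le R$, and $S/R$ is elementary abelian. As $A$ is characteristic in $S$, this contradicts the irreducibility in Lemma~\ref{SE}(i).

Therefore $A$ is an offender, $N_S(R)=A$, $|A:R|=|A'|$ and $A'\le V$. Since $A$ centralizes $R'$, we have $R'=R'\cap V=1$. As $R$ is not normal in $S$, it contains neither $M$ nor $S'$. This excludes type III, where $Z(A)=M$. Now $|A:Z(A)|=q^2$. So either $S$ has type II with $n=(p+1)/2$, or type IV with $\mu=0\ne\lambda$.

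A torus element $\tau$ extends to $S$ and normalizes $M$. So $A/Z(A)=R/Z(A)\times M/Z(A)$, and $\tau$ has order $q-1$ on $A/M$ and order $(q-1)/2$ on $M/Z(A)$. In particular, $\sigma=1$ and $\beta^{p-2}=1$. In type IV, $\tau$ acts on $M/Z(A)\cong\psi(C)$ as $\beta^{1-1/p}$, a contradiction.

In type II, $\tau$ acts on $Z$ as $\eta=\beta\xi^{-1}$, of order $q-1$, and on the dual module $A/M$ as $\beta^{1-n}\eta^n$. So $q-1$ divides $(p-2)(n+p^k)$ for some $0\le k<m$. This product is less than $q-1$ if $m\ge3$. If $m=2$, then $\gcd(p-2,q-1)\le3$, so $p^2-1\le3(3p+1)/2$ and $p=5$. Lemma~\ref{Basic}(iii), transported by $\iota$, now gives (ii).

\emph{Suppose that $R\not\le A$.} Take $\ell$ and $\tau$ from Lemma~\ref{Out}, and extend $\tau$ to $S$. Then $\tau^d$ fixes $\ell_0$ and $\ell_\infty$ and has $\sigma=1$. Here $d=1$, except that we take $d=2$ in type II with $p=5$. Suppose that $\ell\ne\ell_0$. Then $\tau^d$ acts on $S/M$ as a scalar $\xi$ of order $(q-1)/d$, and on $Z$ as $\xi^n$. So $q-1$ divides $d(n+p^k)$ for some $k<m$ in case (a), and divides $dn$ in case (b). Both numbers are less than $q-1$.

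Hence $\ell=\ell_0$, and case (a) gives (i). In case (b), $N_2$ is essential, so $(\lambda,\mu)\ne(0,0)$. But $\beta=\xi$ has order $q-1$, contrary to \eqref{Beta}.
\end{proof}

Suppose that the tower of Section~\ref{Tower} ends with $S$ standard. Then $n\ge3$, and $N_2$ is not essential by Proposition~\ref{Step}(i). The $p'$-group $\Out_\fs(S)$ contains $T$, so it preserves $\{\ell_0,\ell_\infty\}$ by Lemmas~\ref{IV} and~\ref{Lines}. Thus Proposition~\ref{Ess} applies, and no conjugate of $P$ lies in a larger essential subgroup. This completes the proof of Theorem D.

\begin{theorem}\label{Generic}
If $S$ is standard in Section~\ref{Tower} and $O_p(\fs)=1$, then \textup{(i)}, \textup{(ii)} or \textup{(iii)} of Theorem A holds.
\end{theorem}
\begin{proof}
By Lemma~\ref{Basic}(iii), the stabilizer of $\ell_0$ in $\Aut_\fs(S)$ is $\Inn(S)\Sigma$, where $\Sigma\ge T$ is a $p'$-group normalizing $P$. It is faithful on $P$ and meets $L=O^{p'}(\Aut_\fs(P))$ in $T$. So $T\trianglelefteq\Sigma$, and $\Sigma$ normalizes $X$ and $C$. By the Frattini argument and Proposition~\ref{Ess}, $\Aut_\fs(P)=L\Sigma$.

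If all essential subgroups are $S$-conjugate to $P$, then $\fs=\fs(S,\Sigma)$. Moreover $\ker\psi$ is normal in $\fs$, so it is trivial. Hence $S$ is one of the groups listed.

Suppose that $P^\iota$ is essential. The group $\Sigma$ normalizes $X^\iota=e_3(K)$, $Z$ and $C$, so it contains a torus $T^*$ of $O^{5'}(\Aut_\fs(P^\iota))$. The uniqueness noted in Section~\ref{Con} shows that $O^{5'}(\Aut_\fs(P^\iota))=L^\iota$. So $C$ is normal in $\fs$, and $C=1$. The groups $T^*$ and $T^\iota$ normalize $X$ and agree on $P^\iota$, so they are equal. A Hall $5'$-subgroup $\Sigma^*\ge\Sigma$ of $\Aut_\fs(S)$ normalizes $\Sigma$, and hence preserves $\{X,X^\iota\}$. Thus $\fs=\fs^*(S,\Sigma^*)$.

Finally, suppose that $A$ is essential. Then $A'$ and $\mho^1(A)$ lie in $C$ and are normal in $\fs$. So $A$ is elementary abelian. Put $G=\Aut_\fs(A)$. No essential subgroup properly contains $A$, so $N_G(X)=X\Sigma$ is strongly $p$-embedded in $G$. For every $G$-submodule $B$ of $A$ we have
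\begin{equation}\label{Sub}
B\cap C\le[B,X].
\end{equation}
Indeed, a $\Sigma$-invariant complement to $[B,X]\cap C$ in $B\cap C$ is $G$-invariant by Lemma~\ref{Trace}, and so is normal in $\fs$. Taking $B=A$ gives $C=\phi(K)$. If $C=0$, then $S\cong S_{n-1}(q)$.

Let $C\ne0$, so that $n=p$ and $[A,X]=M$. Let $B$ be a maximal $G$-submodule and put $W=A/B$. Then $B\le M$, and \eqref{Sub} gives $B=e_1(K)+\dots+e_l(K)$ with $0\le l<p$. As $X$ is faithful on $W$, we have $C_G(W)\le O_{p'}(G)$. Since $X$ is not cyclic, $O_{p'}(G)\le N_G(X)$. If $l\ge p-2$, then $|W:C_W(X)|=q$, and Lemma~\ref{FF} gives $|W|=q^2$. So $|C|=q$ and $S\cong S_\Lambda(q)$.

Suppose that $l<p-2$. Then $|C_W(X)|=q|C|>|W:[W,X]|$, so $W$ is not self-dual as a module for $G_0=O^{p'}(G)$. It is semisimple, by Clifford's theorem. Since $O_{p'}(G)$ centralizes $X$, the group $G_0$ is quasisimple. Each non-trivial element of $X$ has $m$ non-trivial Jordan blocks on $A$, so Lemma~\ref{SE}(ii) applies. The irreducible $\SL_2(q)$-modules are self-dual. The groups $\Alt(2p)$ with $p\ge5$ cannot occur, because $T$ is transitive on $X^\#$. So $q=9$, $l=0$ and $\dim W\ge7$. Hence $W$ is the $8$-dimensional module for $4.\PSL_3(4)$. This module comes from an embedding in $\mathrm{SU}_4(3)$, so it too is self-dual, a contradiction.

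By the main theorems of \cite{Poly}, for odd $q>p$ every saturated system with $O_p(\fs)=1$ on $S_k(q)$, $k\le p-1$, or on $S_\Lambda(q)$ is polynomial or is a Henke--Shpectorov system on $S_2(9)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\fs$ be saturated on $S$, with $S$ not normal in $\fs$. A $3'$-group acting on three lines fixes one of them. So by Lemma~\ref{IV}, after twisting $\fs$ by an automorphism of $S$, we may assume that $\Aut_\fs(S)$ fixes $\ell_0$ and $\ell_\infty$. By Proposition~\ref{Ess}, the essential subgroups are the conjugates of $P$. The natural module in $P$ contains $Z=Z(S)$, and its normal closure in $S$ does not lie in $P$. So $O_p(\fs)=1$.

By Section~\ref{Tower} and Theorem~\ref{Generic}, and comparing orders and centres, $\fs\cong\fs(S_1,\Sigma)$ for some $S_1$ of type IV. The isomorphism respects $\ell_0$, which is covered by the essential subgroups. It also respects $\ell_\infty$, because $A$ is characteristic and $T$ leaves invariant only two subgroups of order $q$ in $S/M$. By Lemma~\ref{Diag}, $S_1=S$ after a change of coordinates. Proposition~\ref{Simple} gives the statements on exoticity and simplicity.

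The same argument shows that isomorphic simple systems have parameters in one orbit of the group of pairs $(\beta,\sigma)$. This group has order $(q-1)m$, and there are $q^3-q$ triples $(\lambda,\mu,\nu)$.
\end{proof}

\section{Fusion Systems related to $\mathrm F_3$ and $\mathrm M$}

It remains to treat the situation of Proposition~\ref{Spor}, whose notation we keep. Here $Y=M=C_N(M)$, $N=C_S(Z)$, and $Z_0=C_Z(S)=[Z,S]$ has order $p$.

\begin{lemma}\label{Core}
$C_1$ is normal in $\fs$.
\end{lemma}
\begin{proof}
The group $C_1$ is invariant under $\Aut_\fs(N)$ and $\Aut_\fs(S)$. Suppose that $R$ is an essential subgroup of maximal order whose automizer moves $C_1$. Then $W=Z(R)$ is effective and $R=C_S(W)$. We first find an offender.

If $R<N$, then by Lemma~\ref{Basic}(ii) and (iv), $N$ is an offender when $M\le R$, and $M$ is an offender otherwise. Let $R\not\le N$, so that $W\cap Z=Z_0$. If $Z\not\le R$, take $B=Z$. If $Z\le R$ and $M\not\le R$, then $W\le N$ and we take $B=N_M(R)$. If $M\le R$, then $W\le M$ and we take $B=N_N(R)$. In each case $B\not\le R$ and $[W,B]\le W\cap Z=Z_0$, so $B$ is an offender.

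Let $V$ be as in Lemma~\ref{Eff}, and let $z$ be a power of a torus element which inverts $V$. Then $z\in H_\fs(R)$, so
\[[C_1,z]\le C_1\cap V\le C_1\cap[V,N_S(R)]\le C_1\cap S'=1.\]
Hence $O^{p'}(\Aut_\fs(R))$ centralizes $C_1$. By the Frattini argument, $\Aut_\fs(R)$ normalizes $C_1$, a contradiction.
\end{proof}

\begin{proposition}\label{Twin}
If $S=S^\dagger$, then $\fs\cong\D^\dagger$.
\end{proposition}
\begin{proof}
Write $E=E^\dagger$. By the proof of Proposition~\ref{Spor}, and since $\Aut(E)$ induces only $\Lambda$ on $E/M$, the group $E\rtimes\Lambda$ is a model for $N_\fs(E)$. So it suffices to show that every essential subgroup $R\ne E$ is $\fs$-conjugate to $P$. We use downward induction on $|R|$.

Suppose that $R<E$. Then $R\ne M$ by Lemma~\ref{Eff}, since $|E:M|>|[M,E]|$. So Lemma~\ref{Out} applies, with $A^\iota$ in place of $A$ if necessary, and $\tau$ extends to $E$. Case (b) is impossible, as $|C_\Lambda(Z)|=3$. In case (a), $\ell\cap\ker\pi=0$. So $\Lambda$ moves $\ell$ to $\ell_0$, and $R$ to a conjugate of $P$.

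Suppose that $R\not\le E$. Choose the basis $w_1,w_2$ so that $S=E\langle s\rangle$, where $s\in\Lambda$ fixes $w_1$ and sends $w_2$ to $w_1+w_2$. Let $Q_0$ be the preimage in $E$ of $Kw_1$. Then $Q=Q_0\langle s\rangle$ is extraspecial of order $5^7$. The upper and lower central series of $S$ both consist of $Z_0<Z<M<Q_0<S$. Let $g\in S\setminus Q$ have image $uw_2$ in $S/Q\cong Kw_2$. Commutation with $g$ induces maps
\begin{equation}\label{Chain}
Q/Q_0\longrightarrow Q_0/M\longrightarrow M/Z\longrightarrow Z/Z_0\cong K/\GF(5).
\end{equation}
Up to sign, these are multiplication by $u$, $\delta u$ and $u$. They are injective, bijective and surjective respectively. Their composite is non-zero, because $\delta$ is a non-cube and so $\delta u^3\notin\GF(5)$.

Choose $j\ge0$ maximal such that $Z_1(S),\dots,Z_j(S)$ are $\Aut_\fs(R)$-invariant subgroups of $R$. Then $Z_{j+1}(S)\le R$. As $Q_0=C_S(Z)\cap C_S(M/Z_0)$ and $R\ne S$, we have $j\le2$. By induction, the elements of $H_\fs(R)$ extend to $S$. So $W=Z(R/Z_j(S))$ is effective and $R=C_S(W)$. The preimage $W^*$ of $W$ properly contains $Z_{j+1}(S)$.

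\emph{Case 1: $R\le Q$.} If $R<Q$, then $j=0$, since $Q/Z_0$ is abelian. So $Q$ is an offender and $|Q:R|=5$. Then $Z_0=R'$ is invariant, a contradiction. Hence $R=Q$. An element of $O^{5'}(\Aut_\fs(Q))$ which normalizes $\Aut_S(Q)$ extends to $S$. It acts on $E/M$ through $\Lambda$, as $d_1$ on $Kw_1$ and $d_2$ on the quotient, with $d_1^{12}=1$. It centralizes $Z_0$, so $d_1^2d_2=1$. Such elements therefore induce a cyclic group of order at most $6$ on $S/Q$, contrary to Lemma~\ref{SE}(i).

\emph{Case 2: $R\not\le Q$ and $W^*\le Q$.} By \eqref{Chain}, $W^*\le M$, so $j\le1$. If $j=1$, then $Q\le R$. If $j=0$, then $W\cap Z=Z_0$, and $|W|=25$ by \eqref{Chain}. So $C_Q(W)$ is a maximal subgroup of $Q$ different from $C_Q(Z)=Q_0$. Either way, $R\cap Q\not\le Q_0$. As the composite in \eqref{Chain} is non-zero, $\gamma_4(R)=Z$ and $\gamma_5(R)=Z_0$. This contradicts $j\le1$.

\emph{Case 3: there is $v\in W^*\setminus Q$.} The centralizer of $v$ modulo $M$ is $E$ if $v\in E$, and is $\langle v\rangle Q_0$ otherwise. So $v\notin E$, and $R=\langle v\rangle(R\cap M)$ by \eqref{Chain}. If $j=2$, then $R=\langle v\rangle M$ and $R'=Z$ has order $25$. So $M$ is the only abelian maximal subgroup of $R$, contrary to the choice of $j$.

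Thus $j\le1$. The group $Z_{j+2}(S)$ is an offender whose commutator with $W$ has order $5$, so $|N_S(R):R|=5$. On the other hand, $h\mapsto[h,v]Z_0$ maps $Q_0$ onto $M/Z_0$. The preimage of $(R\cap M)/Z_0$ normalizes $R$, has order $25|R\cap M|$, and meets $R$ in $R\cap M$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $S$ is standard in Section~\ref{Tower}, we apply Theorem~\ref{Generic}. Otherwise $C_1=1$ by Lemma~\ref{Core}, and $S$ is one of the three groups $S_0$. For $S^\dagger$, Proposition~\ref{Twin} gives (vi).

For the other two groups we use the classifications proved in \cite[Sections 5 and 6]{vB}. The systems with $O_p(\fs)=1$ are that of the sporadic group, $\mathcal H$ and $\D$, together with $O^{5'}(\D)$ when $p=5$. Among these, only $\mathcal H$ lacks an essential subgroup of the required kind. This gives (iv) and (v). The systems in (ii), (iii) and (vi) satisfy the hypotheses by Section~\ref{Con}.
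\end{proof}

\end{document}
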